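# Properly Colored Hamiltonian Paths in Edge-Colored Complete Bipartite Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A path or cycle in an edge-colored graph is *properly colored* if its consecutive edges have different colors. Feng et al. proved that an edge-colored complete graph has a properly colored Hamiltonian path whenever its vertices can be partitioned into one properly colored path and some properly colored cycles. Cheng, Kano, and Wang conjectured the same for $K_{n,n}$.

We disprove the conjecture and determine its exact range of validity: it holds for all colorings of $K_{n,n}$ with at most $\ell$ colors if and only if $n\le 4$ or $\ell\le 2$. It does not even hold approximately. In our examples the third color appears on a single edge, the partition has a single cycle, and every properly colored path misses about a third of the vertices. For partitions with a single cycle this fraction is best possible.

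## 1 Introduction

A natural relaxation of a Hamiltonian path is a *1-path-cycle factor*, that is, a spanning subgraph made of one path and any number of cycles, all pairwise vertex-disjoint. Such factors can be found by matching techniques. Whenever a factor can always be turned into a Hamiltonian path, one therefore obtains both a characterization and a polynomial-time test. Gutin [5] showed that this is the case for multipartite tournaments.

Bang-Jensen and Gutin [1] conjectured that it is also the case for properly colored (PC) paths in edge-colored complete graphs. Bang-Jensen, Gutin, and Yeo [2] proved that a PC factor consisting of cycles only is sufficient, and Feng, Giesen, Guo, Gutin, Jensen, and Rafiey [4] proved the conjecture in full. Their theorem gives a polynomial-time algorithm for longest PC paths in complete graphs (see [6]). It is also one of the main tools in Lo's asymptotic solution of the Bollobás–Erdős conjecture [10].

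Cheng, Kano, and Wang [3] proposed the bipartite analog, which we state as in [9, Conjecture 1].

**Conjecture 1.1.** Every edge-colored $K_{n,n}$ that has a PC 1-path-cycle factor has a PC Hamiltonian path.

For two colors this follows from Gutin's theorem. Li and Ning [9] found a shorter proof of the theorem of Feng et al., and observed that one of their two absorbing lemmas carries over to bipartite graphs while the other does not apply as it stands. To the best of our knowledge, the conjecture was open for every number of colors larger than two.

**Our results.** We decide the conjecture for every order and every number of colors.

**Theorem 1.2.** *Conjecture 1.1 holds for all colorings of $K_{n,n}$ with at most $\ell$ colors if and only if $n\le 4$ or $\ell\le 2$.*

One could hope that a factor at least guarantees a PC path through almost all vertices. This fails as well.

**Theorem 1.3.**

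1. *For every $n\ge 7$ there is a coloring of $K_{n,n}$ with three colors, one of them used only once, that has a PC 1-path-cycle factor with exactly one cycle and no PC path on more than $4n/3+2$ vertices.*
2. *Every edge-colored $K_{n,n}$ that has a PC 1-path-cycle factor with exactly one cycle has a PC path on at least $4n/3$ vertices.*

In Section 3 we give the counterexamples. They also show that the theorem of Feng et al. fails for arbitrarily large complete graphs from which 20 edges have been deleted. In Section 4 we prove the positive parts of both theorems.

The construction uses a known way of encoding directions by colors: each vertex receives a color, and an edge is regarded as leaving a vertex if the two have the same color. This underlies the correspondence with multipartite tournaments of Li, Broersma, and Zhang [8], and the degenerate sets discussed in [9]. Our additional observation is that a complete bipartite graph has room for two bipartite tournaments, encoded with opposite color conventions. Every edge between them then leaves both of its endpoints, and a PC path can hardly use such edges.

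## 2 Preliminaries

All graphs are finite and simple. We write $c(e)$ for the color of an edge $e$, and $X,Y$ for the two sides of $K_{n,n}$. The *order* of a path or cycle is its number of vertices. From now on, *factor* means PC 1-path-cycle factor. A vertex is *monochromatic* if all its edges have the same color. Such a vertex is an endpoint of every PC path that contains it.

**Observation 2.1.** *Let $C$ be a PC cycle and let $uv$ be an edge with $u\notin V(C)$ and $v\in V(C)$. Then some PC path starts with $u,v$ and spans $V(C)\cup\{u\}$.*

Indeed, one of the two edges of $C$ at $v$ has a color other than $c(uv)$, and we traverse $C$ in that direction. We use two consequences.

- **(A1)** Two disjoint PC cycles joined by an edge are spanned by a PC path.
- **(A2)** Let $P$ be a PC path of order at least two that is disjoint from a PC cycle $C$. If no PC path spans $V(P)\cup V(C)$, then every edge from an endpoint $u$ of $P$ to $C$ has the color of the edge of $P$ at $u$.

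We need one external result.

**Theorem 2.2** (Gutin [5]). *An orientation of a complete multipartite graph has a directed Hamiltonian path if its vertices can be partitioned into one directed path and any number of directed cycles.*

## 3 Counterexamples

The graph has two parts, $A$ and $B$. Part $A$ is spanned by a PC cycle. Part $B$ encodes an acyclic bipartite tournament that needs two directed paths to be covered, and one green edge joins the last vertices of these two paths. Thus $B$ is spanned by a PC path, but a path that enters $B$ from $A$ can collect only about half of it.

**Construction 3.1.** Let $a,m\ge 2$. We define a complete bipartite graph $G_{a,m}$ with sides $X,Y$ on the vertex set $A\cup B$.

The set $A$ has $a$ vertices on each side. The set $B$ consists of
$$p_0,p_1,\dots,p_m\qquad\text{and}\qquad q_1,q_2,\dots,q_{m+1}.$$
The *level* of a vertex of $B$ is its index. Vertices of even level lie in $X$, and vertices of odd level lie in $Y$. Give each vertex a color by
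$$f(v)=\begin{cases}\text{red}&\text{if } v\in (A\cap X)\cup(B\cap Y),\\ \text{blue}&\text{if } v\in (A\cap Y)\cup(B\cap X).\end{cases}$$
The endpoints of an edge have the same value of $f$ exactly when the edge joins $A$ to $B$. We call these edges *crossing*. Color the edges as follows.

- A crossing edge $uv$ gets the color $f(u)=f(v)$.
- Inside $A$, color one Hamiltonian cycle $C$ alternately red and blue, and color the remaining edges red.
- The edge $p_mq_{m+1}$ is green.
- Every other edge inside $B$ gets the color $f(u)$, where $u$ is its endpoint of lower level.

This finishes the construction.

The path
$$P=p_0\,p_1\cdots p_m\,q_{m+1}\,q_m\cdots q_1$$
alternates between red and blue on either side of its green edge, so it is PC. Hence $P\cup C$ is a factor. Since $P$ has even order $2m+2$, the underlying graph is $K_{n,n}$ with $n=a+m+1$.

**Lemma 3.2.** *A PC path of $G_{a,m}$ that meets $A$ contains at most $m+3$ vertices of $B$.*

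*Proof.* Say that a vertex $v$ *owns* an incident edge $e$ if $c(e)=f(v)$. The following properties are immediate from the construction.

- **(P1)** A vertex owns at most one edge of a PC path.
- **(P2)** A crossing edge is owned by both endpoints.
- **(P3)** An edge inside $A$ is owned by exactly one endpoint.
- **(P4)** A non-green edge inside $B$ is owned by its endpoint of lower level and not by the other one.
- **(P5)** The endpoints of the green edge own no edge inside $B$.

For (P5), note that $q_{m+1}$ is the only vertex of level larger than $m$.

Let $Q$ be a PC path that meets both $A$ and $B$. We first show that its vertices in $B$ are consecutive. Traverse $Q$ in either direction, and suppose that a crossing edge $v_0v_1$ leads into a maximal subpath $v_1\cdots v_t$ inside $A$. By (P2), $v_1$ owns $v_0v_1$. If $i<t$ and $v_i$ owns $v_{i-1}v_i$, then $v_{i+1}$ owns $v_iv_{i+1}$ by (P1) and (P3). Hence $v_t$ owns $v_{t-1}v_t$. By (P1) and (P2), no crossing edge can follow, so $Q$ ends in $v_t$. Thus $Q$ never returns to $B$ after leaving it.

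Now let $w_1\cdots w_t$ be the subpath of $Q$ inside $B$, numbered so that $w_1$ is incident with a crossing edge of $Q$. We may assume that $t\ge 3$. We claim that $w_{i+1}$ owns $w_iw_{i+1}$ for all $2\le i<t$.

If $w_1w_2$ is green, then $w_2w_3$ is not green and, by (P5), not owned by $w_2$. So $w_3$ owns it. If $w_1w_2$ is not green, then $w_2$ owns it, because $w_1$ already owns a crossing edge of $Q$.

In both cases the claim follows by repeating one step. Suppose that $2\le i<t$ and that $w_i$ owns $w_{i-1}w_i$. Then $w_iw_{i+1}$ is not green by (P5), and it is not owned by $w_i$ by (P1). So $w_{i+1}$ owns it.

By the claim and (P4), the levels of $w_2,\dots,w_t$ strictly decrease. There are $m+2$ levels, so $t\le m+3$. ∎

Since $m\ge 2$, we have $m+3<2m+2=|B|$. Therefore $G_{a,m}$ has no PC Hamiltonian path. Taking $m=2$ and $a=n-3$ gives a counterexample with three colors for every $n\ge 5$. This proves the "only if" part of Theorem 1.2.

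*Proof of Theorem 1.3(1).* Let $n\ge 7$, $m=\lfloor 2n/3\rfloor$, and $a=n-m-1=\lceil n/3\rceil-1\ge 2$. A PC path of $G_{a,m}$ inside $B$ has order at most $2m+2\le 4n/3+2$. By Lemma 3.2, every other PC path has order at most
$$2a+m+3=2n-m+1\le 2n-\frac{2n-2}{3}+1<\frac{4n}{3}+2.\qquad∎$$

**The smallest example.** Writing $A=\{x_1,x_2,y_1,y_2\}$, the coloring of $G_{2,2}$ is as follows.

| | $y_1$ | $y_2$ | $p_1$ | $q_1$ | $q_3$ |
|---|---|---|---|---|---|
| $x_1$ | red | blue | red | red | red |
| $x_2$ | blue | red | red | red | red |
| $p_0$ | blue | blue | blue | blue | blue |
| $p_2$ | blue | blue | red | red | green |
| $q_2$ | blue | blue | red | red | blue |

The factor consists of the path $p_0p_1p_2q_3q_2q_1$ and the cycle $x_1y_1x_2y_2x_1$. This example can also be checked without Lemma 3.2. One endpoint of a PC Hamiltonian path would be the monochromatic vertex $p_0$. The only non-red edges at $p_1$ and $q_1$ lead to $p_0$, so one of these two vertices would be the other endpoint. Every vertex of $A$ would then be internal and would need both a red and a blue edge. This forces all four edges of the cycle on $A$, which is impossible.

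**Almost complete graphs.** The obstruction survives the addition of universal vertices.

**Corollary 3.3.** *For every $N\ge 10$, the graph obtained from $K_N$ by deleting the edges of two disjoint copies of $K_5$ has a coloring with three colors that admits a factor but no PC Hamiltonian path.*

*Proof.* Start with $G_{2,2}$ and add vertices $z_1,\dots,z_r$, where $r=N-10$. Join $z_i$ to all of $G_{2,2}$ and to $z_1,\dots,z_{i-1}$, in red if $i$ is odd and in blue if $i$ is even. Since $p_0p_1$ is blue, the path $z_r\cdots z_1P$ is PC, and together with $C$ it forms a factor.

If $r\ge 1$, then $z_r$ is monochromatic, so it is an endpoint of any PC Hamiltonian path. Deleting it and repeating the argument would give a PC Hamiltonian path of $G_{2,2}$. ∎

## 4 Optimality

In this section we show that neither the number of colors nor the order of the counterexamples can be reduced. We then prove the lower bound of Theorem 1.3.

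### 4.1 Two colors

We use the standard correspondence with bipartite tournaments (see [1, 7]). Suppose that all edges are red or blue. Orient the red edges from $X$ to $Y$ and the blue edges from $Y$ to $X$. The PC paths and cycles are then exactly the directed paths and cycles, so Conjecture 1.1 follows from Theorem 2.2.

### 4.2 Small graphs

The next lemma completes the proof of Theorem 1.2.

**Lemma 4.1.** *Conjecture 1.1 holds for $n\le 4$, with any number of colors.*

*Proof.* Suppose that there is a factor but no PC Hamiltonian path. The sides have equal size, so the path $P$ of the factor has even order. Every cycle has order at least four. Hence the factor has exactly one cycle $C$, and either $P$ has order two or both $P$ and $C$ have order four.

*Case 1: $P=st$.* Let $\alpha=c(st)$. By (A2), all edges from $s$ and $t$ to $C$ have color $\alpha$. Delete an edge of color $\alpha$ from $C$, or an arbitrary edge if there is none. The endpoints of the resulting path lie on opposite sides, and its first and last edges avoid $\alpha$. Attaching $s$ and $t$ gives a PC Hamiltonian path, a contradiction.

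In the remaining cases, write $P=syxt$ with $s,x\in X$, and put
$$\alpha=c(sy),\qquad \gamma=c(yx),\qquad \beta=c(xt).$$
By (A1), the cycle $P+st$ is not PC, so $c(st)\in\{\alpha,\beta\}$. By symmetry, assume that $c(st)=\alpha$. Then (A2) shows that $s$ is monochromatic.

Let $M$ and $M'$ be the two perfect matchings of $C$. Each edge of $M$ is adjacent to each edge of $M'$, so no color appears in both. For $L\in\{M,M'\}$, an *$L$-path* is a Hamiltonian path of $C$ whose first and last edges form $L$. Every vertex of $C$ starts an $L$-path, and the two endpoints of this path lie on opposite sides.

*Case 2: $\alpha\ne\beta$.* Both $syxt$ and $stxy$ are PC. By (A2), all edges from $y$ to $X\setminus\{s\}$ have color $\gamma$, and all edges from $t$ to $X\setminus\{s\}$ have color $\beta$.

Take $w\in V(C)\cap Y$ and a matching $L\in\{M,M'\}$ that avoids $c(xw)$. The edge $xw$ followed by the $L$-path from $w$ is a PC path $R$ on $V(C)\cup\{x\}$. Both endpoints of $R$ lie in $X$, and its first and last edges have different colors. Since $\beta\ne\gamma$, one of the two ways of attaching $y$ and $t$ to the two endpoints of $R$ gives a PC path. Attaching $s$ to $y$ makes it Hamiltonian, a contradiction.

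*Case 3: $\alpha=\beta$.* Now all edges at $s$ and at $t$ have color $\alpha$. Call a PC path *good* if it spans $V(C)\cup\{x,y\}$ and its first and last edges avoid $\alpha$. A good path could be extended by $s$ and $t$, so there is none. Call the edges between $\{x,y\}$ and $C$ *spokes*. We have the following property.

$(*)$ If $L\in\{M,M'\}$ avoids $\alpha$, then every spoke has color $\gamma$ or the color of the edge of $L$ that it meets.

Otherwise the edge $xy$, the offending spoke, and an $L$-path would form a good path.

Suppose first that both matchings avoid $\alpha$. By $(*)$, all spokes have color $\gamma$. Choose a matching $L$ that avoids $\gamma$. Attaching $x$ and $y$ to the endpoints of an $L$-path gives a good path, a contradiction.

We may therefore assume that $M'$ contains an edge $vw$ of color $\alpha$, with $v\in X$. Then $M$ avoids $\alpha$. By $(*)$, every spoke has color $\gamma$ or a color of $M$, so no spoke has color $\alpha$. If $M'$ avoided $\gamma$, then attaching $x$ and $y$ to the endpoints of an $M'$-path would give a good path. So the second edge of $M'$ has color $\gamma$, and $M$ avoids $\gamma$.

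If $c(yv)\ne\gamma$, then $xyv$ followed by the $M'$-path from $v$ is good. Hence $c(yv)=\gamma$, and symmetrically $c(xw)=\gamma$. Attaching $y$ and $x$ to the endpoints of the $M$-path $C-vw$ now gives a good path, a final contradiction. ∎

### 4.3 Long paths

*Proof of Theorem 1.3(2).* Let the factor consist of a path $P=u_1\cdots u_r$ and a cycle $C$. Put $i=\lceil r/2\rceil$ and let $v$ be a neighbor of $u_i$ on $C$. Both $u_1\cdots u_i$ and $u_r\cdots u_i$ have order at least $r/2$. Since $P$ is PC, at least one of them stays PC when extended by the edge $u_iv$. By Observation 2.1, it can then be continued through all of $C$.

The resulting path has order at least $r/2+(2n-r)=2n-r/2$. Taking the longer of this path and $P$, we obtain order at least
$$\max\{r,\;2n-r/2\}\ge \tfrac13\,r+\tfrac23\,(2n-r/2)=\frac{4n}{3}.\qquad∎$$

## 5 Conclusions

The factor criterion for PC Hamiltonian paths does not extend from complete graphs to complete bipartite graphs once a third color is present. We have shown that the fraction $2/3$ is optimal only for factors with a single cycle. Does every edge-colored $K_{n,n}$ with a PC 1-path-cycle factor, with any number of cycles, have a PC path on $4n/3-O(1)$ vertices?

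A first step would be to decide whether a PC factor consisting of cycles only forces a PC Hamiltonian path, as it does in complete graphs [2]. Our examples do not answer this, because they contain a monochromatic vertex.
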